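\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{setspace}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bM}{{\bf M}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{Anonymized Network Data, Large Coalitions\\ and the Cost of Side-Payments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner knows the architecture of a network of positive externalities, but not who occupies which location, and offers one contract per location. Bloch and Shabayek showed that, without side-payments, groups of at most four mutually linked agents cannot gain by exchanging their first-best contracts, and left larger groups open. We prove that no group can gain, whatever its size and whether or not its members are linked, even if it uses lotteries. With side-payments, we determine the planner's exact worst-case loss. If $\theta<1$ is the spectral radius of the network effects, she can always secure a fraction $1-\theta^2$ of first-best welfare, and no mechanism based on reported locations guarantees more. The bound is already sharp for linked pairs in directed networks, and for connected groups in undirected networks. Deciding whether the first-best survives side-payments is coNP-complete.
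\end{abstract}

\bigskip

\noindent {\sc Keywords}: social networks, targeting, anonymized data, collusion, mechanism design.

\medskip

\noindent {\sc JEL Classification numbers}: D85, D82, D62.

\onehalfspace

\section{Introduction}

Data on social networks often reach firms and public agencies with the names removed. The recipient sees that some node influences many others, and would like to treat that node differently, but she must rely on the agents to tell her who occupies it. Can she do as well as if she had the names? If not, how much does she lose?

Bloch and Shabayek \cite{BS} pose this problem in the linear-quadratic model of network effects. A planner who maximizes total welfare posts one action for each location and asks the agents where they are. A single liar is detected, because two agents then claim the same location. A group whose members exchange their claims is not detected, and may profit at the expense of outsiders. The first main result of \cite{BS} is that, without side-payments, no such exchange of first-best contracts benefits all members of a group of two, three or four mutually linked agents. The proof enumerates permutations and link patterns, and the case of five or more agents is stated as an open question.

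Our first result answers this question. {\em In every network, every deviation that changes the first-best allocation makes some member of the deviating group strictly worse off.} The group may have any size, its members need not be linked, and they may draw their reports from a joint lottery. The reason is that a group can move actions around but cannot reduce their total, so some members must accept higher actions. If these members did not lose, the planner could have raised their actions and left everyone else's unchanged. Since externalities are positive this would have hurt nobody, which is impossible at the first-best. Lotteries need a further argument, because they let agents take turns and correlate their actions with those of their neighbors. We show that any lottery is dominated, for all agents at once, by the profile of its root-mean-square actions.

It is natural to ask whether the remaining restriction, the absence of side-payments, can also be removed. Bloch and Shabayek show that it can in undirected networks if all members of the group are mutually linked. They also give hierarchies in which it cannot, but they do not quantify the resulting loss. Our second result gives the exact worst case. Let $\theta<1$ be the spectral radius of the matrix of network effects in the planner's problem. {\em The planner can always obtain a fraction $1-\theta^2$ of first-best welfare, and no mechanism based on reported locations guarantees more}, even if it uses randomization and payments. In directed networks, collusion by linked pairs is enough to hold her to this bound. In undirected networks the same bound is reached as soon as groups need only be connected, rather than mutually linked. Reciprocity thus offers no protection in the worst case once agents can coordinate through intermediaries. Table \ref{tab} summarizes these results.

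\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
Deviating coalitions & Directed networks & Undirected networks\\
\hline
All coalitions, with lotteries, no transfers & $1$ & $1$\\
Mutually linked coalitions, with transfers & $1-\theta^2$ & $1$ (due to \cite{BS})\\
Connected coalitions, with transfers & $1-\theta^2$ & $1-\theta^2$\\
All coalitions, with transfers & $1-\theta^2$ & $1-\theta^2$\\
\hline
\end{tabular}
\caption{The largest fraction of first-best welfare that the planner can guarantee.}
\label{tab}
\end{table}

We then ask which architectures allow the first-best in spite of side-payments. We show that deciding this is coNP-complete, and that testing coalitions up to any fixed size is not enough. Finally, we extend the result without side-payments to heterogeneous agents and to all Pareto efficient contracts, and show that it fails when externalities have mixed signs.

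\vskip 0.2cm
\noindent \textbf{Related literature.} The closest work is \cite{BS}, from which we take the model. Our references are to its 2020 arXiv version. Of the journal version \cite{BSj} we have consulted only the abstract, which reports implementation of the first-best under reciprocal influence and profitable deviations by pairs in imbalanced networks. The payoffs are those of Ballester, Calv\'o-Armengol and Zenou \cite{BCZ}. Pricing and targeting in a known network are studied by Candogan, Bimpikis and Ozdaglar \cite{CBO}, Bloch and Qu\'erou \cite{BQ} and Galeotti, Golub and Goyal \cite{GGG}. In particular, \cite{CBO} gives spectral bounds on the value of network information to a monopolist, without incentive constraints on the revelation of locations. Detecting lies through correlated reports goes back to Cr\'emer and McLean \cite{CM}. Collusion with side-payments is studied, in other environments, by Laffont and Martimort \cite{LM} and Che and Kim \cite{CK}.

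Three of our tools come from elsewhere. Comparing a deviation with the coordinatewise maximum of two profiles is the argument of Bodwin \cite[Lemma 10]{Bod}, who uses it to study the core in the public goods model of Elliott and Golub \cite{EG}. For deviations without lotteries, our answer to the open question is a short application of that idea. Taking square roots of second moments is the device behind the exact convex relaxations of Zhang \cite{Zh} and Kim and Kojima \cite{KK}. The guarantee $1-\theta^2$ is an instance of the inequality of Kantorovich \cite{Ka}. The main work on side-payments lies in showing that no mechanism improves on this guarantee.

\section{The model}

\subsection{Payoffs and the first-best}

Let $N=\{1,\dots,n\}$ be the set of locations. Each location has one occupant, and we refer to an agent (``he'') by his true location. We write $g_{ij}=1$ if the action of $j$ benefits $i$, and $g_{ij}=0$ otherwise, with $g_{ii}=0$. Given actions $\bx\in\R^n_+$, agent $i$ obtains
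\[
U_i(\bx)=ax_i-\frac12x_i^2+\alpha\sum_j g_{ij}x_ix_j,\qquad a,\alpha>0 .
\]
Let $\bG=(g_{ij})$ and $\bH=(h_{ij})=\bG+\bG^T$, and let $\lambda$ be the largest eigenvalue of $\bH$. As in \cite{BS}, we assume that
\[
\theta:=\alpha\lambda<1 .
\]
Since $\bH$ is symmetric and nonnegative, the eigenvalues of $\bM={\bf I}-\alpha\bH$ lie in $[1-\theta,1+\theta]$. The planner (``she'') maximizes
\[
V(\bx)=\sum_iU_i(\bx)=a\one^T\bx-\frac12\bx^T\bM\bx .
\]
The first-best contract is $\bx^*=a\bM^{-1}\one=a\sum_{k\ge0}(\alpha\bH)^k\one$, and its value is $V^*=\frac{a^2}{2}\one^T\bM^{-1}\one$. Completing the square gives, for every $\bx$,
\begin{equation}\label{loss}
V(\bx)-V^*=-\frac12(\bx-\bx^*)^T\bM(\bx-\bx^*)\le-\frac{1-\theta}{2}\|\bx-\bx^*\|^2 .
\end{equation}

\subsection{Menus and sanctions}

The planner knows $\bG$ but not the assignment of agents to locations. She posts a menu $\bx$, and each agent reports a location. If all reports are distinct, whoever reports $l$ is assigned $x_l$. Otherwise she imposes a sanction, which gives every agent less than his payoff under truthful reporting. A coalition $S$ therefore avoids the sanction only if its reports form a permutation $\rho$ of $S$. Extending $\rho$ by the identity outside $S$, the resulting profile is $\bx^\rho=(x_{\rho(1)},\dots,x_{\rho(n)})$.

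The sanction in \cite{BS} is the profile ${\bf 0}$, which works when all truthful payoffs are positive. They need not be: if one agent influences four followers and $\alpha=1/4$, his first-best action is $8a/3$ and his payoff is negative. A sanction nevertheless always exists. The planner can levy a fine. Without money, she can assign a large action $\bar x$ to one agent drawn uniformly at random and $0$ to the others, which gives each agent the expected payoff $(a\bar x-\bar x^2/2)/n$. As in \cite{BS}, there are no participation constraints.

\subsection{Group incentive compatibility}

A coalition is {\em adjacent} if $h_{ij}\ge1$ for any two of its members. It is {\em connected} if the links among its members, with directions ignored, form a connected graph. In \cite{BS}, a contract is group incentive compatible if no adjacent coalition has a joint report that makes all its members strictly better off. We use a more demanding notion.

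\begin{definition}
A contract $\bx$ is {\em strongly group incentive compatible} if, for every coalition $S$ and every lottery over the joint reports of $S$, the other agents being truthful, either the outcome is $\bx$ with probability one, or some $i\in S$ has expected utility strictly below $U_i(\bx)$.
\end{definition}

With side-payments only the coalition's total payoff matters, so it has no use for lotteries. The planner might, however. A {\em random menu} is a random vector $\bx\in\R^n_+$ with $\E\|\bx\|^2<\infty$, drawn after the reports are made.

\begin{definition}
A random menu $\bx$ is {\em group incentive compatible with transfers} against a family $\mathcal S$ of coalitions if
\begin{equation}\label{gict}
\E\sum_{i\in S}\big[U_i(\bx^\rho)-U_i(\bx)\big]\le0\qquad\text{for all $S\in\mathcal S$ and all permutations $\rho$ of $S$.}
\end{equation}
We denote by $W_{\mathcal S}$ the supremum of $\E V(\bx)$ over these menus.
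\end{definition}

For nonrandom menus and adjacent coalitions, this is the notion used in \cite{BS}. The next lemma shows that $W_{\mathcal S}$ bounds the performance of every mechanism based on reported locations.

\begin{lemma}\label{mech}
Consider a mechanism that maps reported locations to lotteries over actions and payments, with finite second moments, and that may depend on the agents' names. Suppose that, at every assignment of agents to locations, no coalition in $\mathcal S$ can raise its total expected payoff by misreporting. Then the expected value of $V$, averaged over the $n!$ assignments, is at most $W_{\mathcal S}$.
\end{lemma}

\noindent{\bf Proof:} For a bijection $\pi$ from names to locations, let $X^\pi_l$ and $T^\pi_l$ be the action and the payment of the agent who reports $l$ when the reports are $\pi$. Draw the true assignment $\pi$ uniformly, and put $x_l=X^\pi_l$ and $T_l=T_l^\pi$. If the occupants of $S$ permute their reports by $\rho$, the reports are $\pi'=\rho\circ\pi$, and the occupant of $l$ receives $X^{\pi'}_{\rho(l)}$ and pays $T^{\pi'}_{\rho(l)}$. Since $\pi'$ is also uniform, averaging the incentive constraint over $\pi$ gives
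\[
\E\sum_{l\in S}\big[U_l(\bx^\rho)-T_{\rho(l)}\big]\le\E\sum_{l\in S}\big[U_l(\bx)-T_l\big].
\]
The payments cancel, so $\bx$ satisfies (\ref{gict}). The average welfare of the mechanism is $\E V(\bx)$. \hfill$\square$

\bigskip

The restriction to reported locations matters. If agents can also be asked to name their neighbors, the first-best is attainable \cite[Proposition 10]{BS}.

\section{Coalitions without Transfers}

Our first Proposition removes the bound $|S|\le4$ from Proposition 4 of \cite{BS}, and the restriction to hierarchies from their Proposition 6.

\begin{proposition}\label{main}
In every network, the first-best contract $\bx^*$ is strongly group incentive compatible.

Moreover, let $\by\in\R^n_+$ be any random vector with finite second moments such that $\sum_i\E y_i\ge\sum_ix_i^*$ and $\Pr(\by\ne\bx^*)>0$. Put $z_i=(\E y_i^2)^{1/2}$ and $P=\{i\,|\,z_i>x_i^*\}$. Then $P$ is nonempty, and
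\begin{equation}\label{quant}
\sum_{i\in P}\big[\E U_i(\by)-U_i(\bx^*)\big]\le-\frac{1-\theta}{2}\sum_{i\in P}(z_i-x_i^*)^2<0 .
\end{equation}
\end{proposition}

\noindent{\bf Proof:} We begin with the second statement. By the Cauchy--Schwarz inequality, $\E y_i\le z_i$ and $\E y_iy_j\le z_iz_j$, while $\E y_i^2=z_i^2$. As $a$ and the coefficients $\alpha g_{ij}$ are nonnegative,
\begin{equation}\label{rms}
\E U_i(\by)\le U_i(\bz)\qquad\text{for all } i .
\end{equation}

If $P$ were empty, we would have $\E y_i\le z_i\le x_i^*$ for all $i$. Since $\sum_i\E y_i\ge\sum_ix_i^*$, all these inequalities would be equalities. Each $y_i$ would then have mean $x_i^*$ and variance zero, contrary to $\Pr(\by\neq\bx^*)>0$. Hence $P\ne\emptyset$.

Define $\bw$ by $w_i=\max\{z_i,x_i^*\}$, and recall that $U_i$ is nondecreasing in the actions of the other agents. For $i\in P$ we have $w_i=z_i$ and $\bw\ge\bz$, so $U_i(\bw)\ge U_i(\bz)\ge\E U_i(\by)$. For $i\notin P$ we have $w_i=x_i^*$ and $\bw\ge\bx^*$, so $U_i(\bw)\ge U_i(\bx^*)$. Summing over all agents,
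\[
V(\bw)-V^*\ge\sum_{i\in P}\big[\E U_i(\by)-U_i(\bx^*)\big].
\]
Inequality (\ref{loss}) applied to $\bw$ now gives (\ref{quant}).

For the first statement, suppose that a coalition $S$ uses a lottery under which no member loses. Modify the lottery by replacing each joint report that triggers the sanction with the truthful report. This hurts no member, and it strictly benefits every member if the sanction had positive probability. The modified lottery yields a random permutation $\by$ of $\bx^*$, so $\sum_iy_i=\sum_ix_i^*$. Agents outside $S$ keep their actions, so $P\subseteq S$. As no member loses, (\ref{quant}) cannot hold, and therefore $\by=\bx^*$ with probability one. After the modification each member obtains exactly $U_i(\bx^*)$, so the sanction had probability zero. The original lottery thus also yields $\bx^*$ with probability one. \hfill$\square$

\bigskip

Proposition \ref{main} identifies who blocks a deviation: it is one of the agents whose action rises in mean square. The proof uses nothing about permutations except that they do not reduce the total action. The first-best therefore remains stable if the members of a coalition can pool their assigned quantities and divide them again in any way, provided no money changes hands.

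\section{Coalitions with Transfers}

With side-payments, the agents in $P$ can be compensated and the first-best may fail. The next Proposition determines how much the planner can lose.

\begin{proposition}\label{price}
Fix $\theta\in(0,1)$.
\begin{enumerate}
\item[(i)] In every network with $\alpha\lambda=\theta$, some uniform contract has welfare at least $(1-\theta^2)V^*$. Hence $W_{\mathcal S}\ge(1-\theta^2)V^*$ for every family $\mathcal S$.
\item[(ii)] For every $\delta>0$ there are a directed network and an $\alpha$ with $\alpha\lambda=\theta$ such that $W_{\mathcal S}\le(1-\theta^2+\delta)V^*$, where $\mathcal S$ is the family of linked pairs.
\item[(iii)] For every $\delta>0$ there are an undirected network and an $\alpha$ with $\alpha\lambda=\theta$ such that $W_{\mathcal S}\le(1-\theta^2+\delta)V^*$, where $\mathcal S$ is the family of connected coalitions.
\end{enumerate}
\end{proposition}

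Enlarging $\mathcal S$ can only lower $W_{\mathcal S}$, so Proposition \ref{price} and Lemma \ref{mech} give all the entries $1-\theta^2$ in Table \ref{tab}.

\subsection{Uniform contracts}

\noindent{\bf Proof of Proposition \ref{price}(i):} Every $t\in[1-\theta,1+\theta]$ satisfies $(t-1)^2\le\theta^2$, that is, $t+(1-\theta^2)/t\le2$. Put $u=\one^T\bM\one/n$ and $v=\one^T\bM^{-1}\one/n$, both of which are positive. Diagonalizing $\bM$ gives $u+(1-\theta^2)v\le2$, and the inequality between arithmetic and geometric means gives $(1-\theta^2)uv\le1$. The contract that assigns $a/u$ to every agent has welfare
\[
\frac{na^2}{2u}\ge(1-\theta^2)\frac{na^2v}{2}=(1-\theta^2)V^* .
\]
It satisfies (\ref{gict}) because it is unchanged by permutations. \hfill$\square$

\bigskip

This contract requires no reports, and it depends on the network only through the number of links per agent. Parts (ii) and (iii) say that, in the worst case, knowing the entire architecture adds nothing to it. Both parts rest on the following estimate.

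\begin{lemma}\label{ratio}
Let $L$ be a set of $m\ge1$ agents. For $i\notin L$ put $D_i=\sum_{l\in L}h_{il}$, and let $\tau=\frac{\alpha^2}{m}\sum_{i\notin L}D_i^2$. Suppose that, for some $\varepsilon<1/2$, every random menu satisfying (\ref{gict}) also satisfies
\begin{equation}\label{small}
\alpha\,\E[\bx^T\bG\bx]\le\varepsilon\,\E\|\bx\|^2 .
\end{equation}
Then $\tau\le\theta^2$ and
\[
\frac{W_{\mathcal S}}{V^*}\le\frac nm\cdot\frac{1-\tau}{1-2\varepsilon}.
\]
\end{lemma}

\noindent{\bf Proof:} By (\ref{small}), every such menu satisfies
\[
\E V(\bx)\le\sum_i\E\Big[ax_i-\frac{1-2\varepsilon}{2}x_i^2\Big]\le\frac{na^2}{2(1-2\varepsilon)} .
\]
If $\one_L$ is the indicator vector of $L$, then $\sum_{i\notin L}D_i^2\le\|\bH\one_L\|^2\le\lambda^2m$, so $\tau\le\theta^2$. Now assign an action $c\geq0$ to each agent in $L$, and $\alpha cD_i$ to each $i\notin L$. Dropping nonnegative terms from $V$, we get
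\[
V^*\ge m\Big(ac-\frac{c^2}{2}\Big)+\sum_{i\notin L}\Big(\alpha^2c^2D_i^2-\frac{\alpha^2c^2D_i^2}{2}\Big)=m\Big(ac-\frac{1-\tau}{2}c^2\Big).
\]
The choice $c=a/(1-\tau)$ gives $V^*\ge ma^2/(2(1-\tau))$. \hfill$\square$

\subsection{Directed networks}

We use a two-tier hierarchy with several roots, of the kind considered in Proposition 8 of \cite{BS}. The argument must cover random menus, and also menus that assign zero to some roots.

\bigskip

\noindent{\bf Proof of Proposition \ref{price}(ii):} Take $k$ roots and a set $L$ of $m=k^2$ followers. Let $g_{lr}=1$ for every follower $l$ and root $r$, with no other links. Then $\lambda=\sqrt{km}=k^{3/2}$, and we set $\alpha=\theta k^{-3/2}$. Each root has $D_r=m$, so $\tau=\alpha^2km=\theta^2$.

Let $\bx$ satisfy (\ref{gict}). Write $X$ for the total action of the roots and $Y$ for that of the followers, so that $\bx^T\bG\bx=XY$. Put $A=\E\|\bx\|^2$ and $B=\E[XY]$. When a root $r$ and a follower $l$ exchange contracts, their total payoff changes by
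\[
\alpha x_r(X-x_r+x_l)-\alpha x_lX=\alpha(x_r-x_l)(X-x_r).
\]
The expectation of this change is nonpositive. Summing over $r$ and averaging over $l$,
\[
\E\Big[X^2-\sum_rx_r^2-\frac{k-1}{m}XY\Big]\le0,\qquad\text{so that}\qquad\E X^2\le A+\frac Bk .
\]
We also have $\E Y^2\le mA=k^2A$. By the Cauchy--Schwarz inequality,
\[
B^2\le\E X^2\,\E Y^2\le k^2A^2+kAB,
\]
which implies $B\le2kA$. Thus (\ref{small}) holds with $\varepsilon=2\theta/\sqrt k$. For $k\ge16$, Lemma \ref{ratio} gives
\[
\frac{W_{\mathcal S}}{V^*}\le\Big(1+\frac1k\Big)\frac{1-\theta^2}{1-4\theta/\sqrt k},
\]
and the right side tends to $1-\theta^2$ as $k\to\infty$. \hfill$\square$

\subsection{Undirected networks}

\noindent{\bf The proof of Proposition \ref{price}(iii)} is given in Appendix \ref{appA}.

\bigskip

The construction exploits members of the coalition who do not lie. Suppose that a hub $i$ has a higher action than a hub $j$, and that they exchange contracts. On the links of $j$, the increase benefits both $j$ and his neighbors, who can be brought into the coalition and made to pay. On the links of $i$, the decrease hurts both $i$ and his neighbors, but those neighbors can be left out. Gains are counted twice and losses once. Roughly, the planner can then favor $i$ over $j$ only if $i$ has twice as many neighbors.

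We build a network whose hubs have degrees proportional to $1/3,1/4,1/5,\dots$. Consecutive degrees are too close to be separated, so the planner cannot give the large hubs more than the many small ones, and almost all the gain from targeting disappears. The neighborhoods of the hubs are chosen to be statistically independent. This prevents her from relaxing the constraints by correlating the action of a hub with those of his neighbors.

\subsection{Recognizing the networks where the first-best survives}

We now return to nonrandom menus and adjacent coalitions. Call a network {\em oriented} if no link is reciprocated. In an oriented or an undirected network, $h_{ij}$ is the same for all pairs of members of an adjacent coalition $S$. Permuting contracts within $S$ then leaves the total of the externalities inside $S$ unchanged. As in condition (2) of \cite{BS}, the coalition gains
\[
\alpha\sum_{i\in S}(x_{\rho(i)}-x_i)e_i^S,\qquad\text{where } e_i^S=\sum_{j\notin S}g_{ij}x_j .
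\]
By the rearrangement inequality, $S$ has no profitable permutation if and only if
\begin{equation}\label{crit}
(x_i-x_j)(e_i^S-e_j^S)\ge0\qquad\text{for all } i,j\in S .
\end{equation}
In an undirected network, the first-order conditions read $(1+2\alpha)x_i^*=a+2\alpha\sum_{j\in S}x_j^*+2\alpha e_i^S$ for $i\in S$, so (\ref{crit}) holds at $\bx^*$. This recovers Proposition 5 of \cite{BS}. In oriented networks, the dependence of (\ref{crit}) on $S$ cannot be removed.

\begin{proposition}\label{hard}
Given a network and a rational $\alpha$ with $\alpha\lambda<1$, and taking $a=1$, deciding whether $\bx^*$ is group incentive compatible with transfers against adjacent coalitions is coNP-complete, even for oriented networks. Moreover, for every $k\ge1$ there are an oriented network and an $\alpha$ for which the smallest adjacent coalition with a profitable deviation has exactly $k+2$ members.
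\end{proposition}

\noindent{\bf The proof of Proposition \ref{hard}} is given in Appendix \ref{appB}.

\bigskip

Unless P${}={}$NP, no condition that can be checked in polynomial time characterizes the networks and parameters for which the first-best survives side-payments. In particular, comparing the actions and externalities of agents two at a time is not sufficient in directed networks.

\section{Robustness and Extensions}

\subsection{Heterogeneous agents and other objectives}

The argument of Proposition \ref{main} is not specific to total welfare or to identical agents. Let the utility functions $U_i$ be attached to locations and known to the planner, and maintain the assumption that a sanction is available. Say that a contract $\bx$ is {\em saturated} if there is no $\bw\ge\bx$, $\bw\ne\bx$, with $U_i(\bw)\ge U_i(\bx)$ for all $i$. For example, a unique maximizer of a weighted sum of utilities with nonnegative weights is saturated.

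\begin{proposition}\label{general}
\begin{enumerate}
\item[(i)] Suppose only that each $U_i$ is nondecreasing in the actions of the other agents. If $\bx$ is saturated, then every permutation $\rho$ of a coalition $S$ with $\bx^\rho\ne\bx$ makes some member of $S$ strictly worse off.
\item[(ii)] Suppose that $U_i(\bx)=a_ix_i-\frac{b_i}{2}x_i^2+\sum_{j\ne i}g_{ij}x_ix_j$, with $a_i,b_i>0$ and arbitrary weights $g_{ij}\ge0$. Then every Pareto efficient contract is saturated, and every saturated contract is strongly group incentive compatible.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof:} For (i), put $\bz=\bx^\rho$. The set $P=\{i\,|\,z_i>x_i\}$ is a nonempty subset of $S$. Let $\bw$ be the coordinatewise maximum of $\bz$ and $\bx$. Then $U_i(\bw)\ge U_i(\bz)$ for $i\in P$, and $U_i(\bw)\ge U_i(\bx)$ for $i\notin P$. If no member of $P$ lost, $\bx$ would not be saturated.

For (ii), note that (\ref{rms}) still holds, and that it is strict whenever $y_i$ is not constant, because $a_i>0$. Suppose that $\bw\ne\bx$ and $U_i(\bw)\ge U_i(\bx)$ for all $i$. Applying (\ref{rms}) to the even lottery between $\bw$ and $\bx$ yields a profile that Pareto dominates $\bx$. Hence Pareto efficient contracts are saturated.

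Now let $\bx$ be saturated. Let $\by$ be a random permutation of $\bx$ within $S$ with $\Pr(\by\ne\bx)>0$, and put $z_i=(\E y_i^2)^{1/2}$. As in the proof of Proposition \ref{main}, $P=\{i\,|\,z_i>x_i\}$ is a nonempty subset of $S$. The argument for (i) gives some $i\in P$ with $U_i(\bz)<U_i(\bx)$, and so $\E U_i(\by)<U_i(\bx)$ by (\ref{rms}). Reports that trigger the sanction are handled as in Proposition \ref{main}. \hfill$\square$

\subsection{The sign of the externalities}

If all externalities are negative, the proof of Proposition \ref{general}(i) applies with the minimum in place of the maximum. A unique maximizer of total welfare is then again immune to nonrandom permutations. With externalities of both signs, the conclusion can fail already for pairs.

\begin{example}
Let $n=3$, $a=\alpha=1$, $g_{31}=1/2$, $g_{32}=-1/2$, $g_{13}=-1/4$ and $g_{23}=1/4$, with all other weights zero. The matrix $\bM$ is positive definite and $\bx^*=(9/7,\,5/7,\,8/7)$. Given $x_3^*$, the preferred action of agent $1$ is $5/7$ and that of agent $2$ is $9/7$. By exchanging contracts, each of them gains $8/49$.
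\end{example}

\section{Conclusions}

Whether anonymization limits targeting depends on whether agents can pay one another. If they cannot, the architecture of the network is enough to implement the first-best against every coalition. If they can, the planner's worst-case loss is exactly a fraction $\theta^2$ of first-best welfare. The one exception in Table \ref{tab} is the case found by Bloch and Shabayek, in which links are reciprocal and colluding agents must all be linked to each other.

Two questions remain. Our undirected construction uses large coalitions, and we do not know the exact guarantee in undirected networks when coalitions have at most $s$ members, for a fixed $s\ge3$. It would also be useful to know how the guarantee improves when the planner learns the identities of a given fraction of the agents.

\appendix

\section{Proof of Proposition \ref{price}(iii)}\label{appA}

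\noindent{\em Step 1. The network.} Fix integers $J\ge2$ and $K\ge1$. The set $F$ of hubs consists of $J$ classes $C_1,\dots,C_J$, each of size $K$. Put
\[
\beta_t=\frac1{t+2},\qquad\Pi=\sum_{t=1}^J\beta_t^2\ge\frac19,\qquad p_i=\beta_t\ \text{ for } i\in C_t .
\]
The other agents, called leaves, are the elements $\omega$ of the product set
\[
L=\prod_{i\in F}\{1,\dots,1/p_i\}.
\]
Let $m=|L|\ge3^{JK}$, so that $n=m+JK$. Hub $i$ and leaf $\omega$ are joined by an undirected link if and only if $\omega_i=1$, and there are no other links. Let $\chi_i(\omega)$ be the indicator of this event, and write $\langle\cdot\rangle$ for the average over $L$. Under the uniform measure on $L$, the $\chi_i$ are independent with means $p_i$.

Let ${\bf R}=(\chi_i(\omega))$ be the incidence matrix of hubs and leaves, and let $\nu$ be its largest singular value. Then $\lambda=2\nu$, and we set $\alpha=\theta/(2\nu)$. With ${\bf p}=(p_i)_{i\in F}$, independence gives ${\bf R}{\bf R}^T=m\big({\bf p}{\bf p}^T+\mathrm{diag}(p_i-p_i^2)\big)$. Since $\|{\bf p}\|^2=K\Pi$,
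\[
mK\Pi\le\nu^2\le m(K\Pi+1).
\]
In the notation of Lemma \ref{ratio} we have $D_i=2mp_i$. It follows that
\begin{equation}\label{tau}
\tau=\theta^2\,\frac{mK\Pi}{\nu^2}\ge\theta^2\frac{K\Pi}{K\Pi+1},\qquad\qquad2\alpha m=\frac{\theta m}{\nu}\le3\sqrt{\frac mK}.
\end{equation}

\medskip

\noindent{\em Step 2. Decomposing a menu.} Let $\bx$ be a random menu that satisfies (\ref{gict}) for connected coalitions. For each realization, let $\bx_F$ and $\bx_L$ be its restrictions to hubs and leaves, and let $\phi(\omega)=x_\omega$. Define
\[
\mu=\langle\phi\rangle,\qquad\Phi=\langle\phi^2\rangle^{1/2},\qquad\xi_t=\frac1K\sum_{i\in C_t}x_i,\qquad Z=\Phi\,\|\bx_F\| .
\]
Then
\begin{equation}\label{Z}
Z=\frac{\|\bx_L\|\,\|\bx_F\|}{\sqrt m}\le\frac{\|\bx\|^2}{2\sqrt m}.
\end{equation}
Put $\eta_i=\chi_i-p_i$, $b_i=\langle\phi\eta_i\rangle$ and $b_{ij}=\langle\phi\eta_i\eta_j\rangle$ for $i\neq j$. By independence, the functions $1$, $\eta_i$ and $\eta_i\eta_j$ (over unordered pairs) are mutually orthogonal. Their norms are at most one, so Bessel's inequality gives
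\begin{equation}\label{bessel}
\mu^2+\sum_ib_i^2+\sum_{\{i,j\}}b_{ij}^2\le\Phi^2 .
\end{equation}
Since $\langle\phi\chi_i\rangle=p_i\mu+b_i$, and $\sum_ix_ib_i\le Z$ by (\ref{bessel}), we obtain
\begin{equation}\label{ext}
\alpha\,\bx^T\bG\bx=2\alpha m\sum_{i\in F}x_i\langle\phi\chi_i\rangle\le2\alpha m\Big(K\sum_{t=1}^J\beta_t\,\mu\xi_t+Z\Big).
\end{equation}

\medskip

\noindent{\em Step 3. The incentive constraints.} Take $t<J$, $i\in C_t$ and $j\in C_{t+1}$. Let $S$ consist of $i$, $j$ and all the neighbors of $j$. This coalition is connected, because $i$ and $j$ have a common neighbor. Let $i$ and $j$ exchange contracts, and write $d=x_i-x_j$.

The stand-alone terms of $i$ and $j$ cancel in the sum. The externality received by $i$ changes by $-\alpha dm\langle\phi\chi_i\rangle$, and that received by $j$ changes by $\alpha dm\langle\phi\chi_j\rangle$. A neighbor $\omega$ of $j$ gains $\alpha d\,x_\omega(1-\chi_i(\omega))$. The coalition therefore gains
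\[
\alpha m\,(x_i-x_j)\,\big\langle\phi\,(2\chi_j-\chi_i-\chi_i\chi_j)\big\rangle=\alpha m\,(x_i-x_j)(\kappa_t\mu+r_{ij}),
\]
where, substituting $\chi_i=p_i+\eta_i$ and $\chi_j=p_j+\eta_j$,
\[
\kappa_t=2\beta_{t+1}-\beta_t-\beta_t\beta_{t+1}=\frac{t}{(t+2)(t+3)}>0,\qquad r_{ij}=(2-p_i)b_j-(1+p_j)b_i-b_{ij}.
\]

We average this gain over the $K^2$ pairs $(i,j)\in C_t\times C_{t+1}$. Over these pairs, the root mean square of $x_i-x_j$ is at most $2\|\bx_F\|/\sqrt K$. By (\ref{bessel}), that of $r_{ij}$ is at most $2\Phi/\sqrt K+2\Phi/\sqrt K+\Phi/K\le5\Phi/\sqrt K$. The average of $(x_i-x_j)r_{ij}$ is thus at most $10Z/K$ in absolute value, while the average of $x_i-x_j$ is $\xi_t-\xi_{t+1}$. Putting $q_t=\E[\mu\xi_t]$, constraint (\ref{gict}) yields
\[
\kappa_t(q_t-q_{t+1})\le\frac{10\,\E Z}{K}.
\]
Let $c_J=10\sum_{t<J}1/\kappa_t$, which does not depend on $K$. Adding consecutive inequalities,
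\begin{equation}\label{mono}
q_s-q_t\le\frac{c_J\,\E Z}{K}\qquad\text{for all } s<t .
\end{equation}

\medskip

\noindent{\em Step 4. Bounding the externalities.} Since $0\le\beta_s-\beta_t\le1$ for $s<t$, inequality (\ref{mono}) gives
\[
J\sum_t\beta_tq_t-\Big(\sum_t\beta_t\Big)\Big(\sum_tq_t\Big)=\sum_{s<t}(\beta_s-\beta_t)(q_s-q_t)\le\frac{J^2c_J\,\E Z}{K}.
\]
We have $\sum_t\beta_t\le\log\frac{J+2}{2}\le\log J$. Moreover, $0\le\mu\le\Phi$ and $0\le\sum_t\xi_t\le\sqrt{J/K}\,\|\bx_F\|$, so that $0\le\sum_tq_t\le\sqrt{J/K}\,\E Z$. Hence
\[
K\sum_t\beta_tq_t\le\Big(\sqrt K\,\frac{\log J}{\sqrt J}+Jc_J\Big)\E Z .
\]
Taking expectations in (\ref{ext}) and using (\ref{tau}) and (\ref{Z}), we find that (\ref{small}) holds with
\[
\varepsilon=\frac32\Big(\frac{\log J}{\sqrt J}+\frac{Jc_J+1}{\sqrt K}\Big).
\]
Choosing first $J$ and then $K$ large, we make $\varepsilon$ arbitrarily small. At the same time $n/m\le1+JK\,3^{-JK}$ tends to $1$, and $\tau$ tends to $\theta^2$ by (\ref{tau}). Lemma \ref{ratio} then gives $W_{\mathcal S}\le(1-\theta^2+\delta)V^*$. \hfill$\square$

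\section{Proof of Proposition \ref{hard}}\label{appB}

The vector $\bx^*$ solves a rational linear system, so a profitable pair $(S,\rho)$ can be verified in polynomial time. The problem is therefore in coNP. For hardness, we reduce from the problem of deciding whether a graph $\Gamma$ on the vertices $1,\dots,m$ has a clique of size $k$, where $1\le k\le m$. This problem is NP-complete \cite{Karp}.

The {\em core} of our network consists of the vertices of $\Gamma$ and two further agents $u$ and $v$. Set $g_{ww'}=1$ for each edge of $\Gamma$ with $w<w'$. Set $g_{uv}=1$, and $g_{uw}=g_{wv}=1$ for each vertex $w$. We then add {\em pendant} agents, each with a single link:
\begin{itemize}
\item each vertex $w$ is influenced by $(2m+3)w$ pendants of its own;
\item agent $v$ is influenced by $m-k+1$ pendants of his own;
\item agent $u$ influences $m+1$ pendants of his own.
\end{itemize}
The network is oriented and has polynomial size $n$. Take $a=1$ and $\alpha=1/(4n^2)$, so that $\theta\le\alpha n<1$.

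From $x_i^*=1+\alpha\sum_jh_{ij}x_j^*$ we get $1\le x_i^*\le1/(1-\alpha n)\le1+1/(2n)$. A sum of $r\le n$ coordinates of $\bx^*$ thus lies in $[r,r+1/2]$. Of two such sums, the one with more terms is strictly larger. In particular, an agent with more links has a strictly higher action. A pendant has one link, $v$ has $2m+2-k$, and $u$ has $2m+2$. Vertex $w$ has between $(2m+3)w+2$ and $(2m+3)w+m+1$. Hence every pendant has a lower action than $v$, and
\[
x_v^*<x_u^*<x_1^*<\dots<x_m^* .
\]

We now check (\ref{crit}) at $\bx^*$ for each adjacent coalition $S$ with at least two members. If $S$ contains a pendant, it consists of that pendant and his neighbor. The pendant has the lower action and receives no externality from outside $S$, so (\ref{crit}) holds.

Otherwise $S$ lies in the core. For a vertex $w\in S$, the sum $e_w^S$ has between $(2m+3)w$ and $(2m+3)w+m$ terms. The sums $e_u^S$ and $e_v^S$ have at most $m+1$ terms. So (\ref{crit}) holds for every pair in $S$ other than $\{u,v\}$.

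The adjacent coalitions containing both $u$ and $v$ are exactly the sets $S=\{u,v\}\cup C$, where $C$ is a clique of $\Gamma$, possibly empty. For such a coalition, $e_u^S$ is the total action of the $m-|C|$ vertices outside $C$, and $e_v^S$ is the total action of $m-k+1$ pendants. If $|C|<k$, the first sum has at least as many terms as the second, and each of its terms is larger, so (\ref{crit}) holds. If $|C|\ge k$, the first sum has fewer terms. Then $e_u^S<e_v^S$ although $x_u^*>x_v^*$, and (\ref{crit}) fails.

Thus $\bx^*$ is group incentive compatible with transfers against adjacent coalitions if and only if $\Gamma$ has no clique of size $k$. When $\Gamma$ is the complete graph on $k$ vertices, the only adjacent coalition with a profitable deviation is the whole core, which has $k+2$ members. \hfill$\square$

\end{document}
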